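\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Hg}{\operatorname{Hg}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title{Intersection numbers on simple abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two subvarieties of complementary dimensions $d\leq g-d$ in a simple complex abelian variety always meet.
We prove that their intersection number grows faster than any polynomial in $d$, uniformly in the abelian variety.
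No assumption is made on the singularities or on the cohomology classes of the subvarieties.
The bound becomes exponential if the Hodge group has large rank.
As an application, we bound from below the degree of any generically finite dominant map from a product to a simple abelian variety.
\end{abstract}

\maketitle

\section{Introduction}

Simple abelian varieties satisfy an analogue of B\'ezout's theorem: if $A$ is simple of dimension $g$, then any two subvarieties $V,W\subset A$ of dimensions $d$ and $g-d$ have positive intersection number $V\cdot W$.
Over the complex numbers this goes back to Barth, and it was recently extended to all characteristics by Debarre and Moonen \cite{debarre-moonen}.
This paper is concerned with the quantitative form of that statement: \emph{how small can $V\cdot W$ be?}

The answer is known if the subvarieties are sufficiently generic.
Call a $d$-dimensional subvariety \emph{nondegenerate} if no nonzero holomorphic $d$-form on $A$ vanishes on its smooth locus.
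Ran \cite{ran,ran2} proved that
\begin{align}\label{eq:ran}
V\cdot W\geq \binom{g}{d}
\end{align}
if $V$ and $W$ are nondegenerate, see also \cite[Theorem 3.1]{debarre}.
Equality holds for the subvarieties $W_d(C)$ and $W_{g-d}(C)$ of the Jacobian of a curve $C$.

Simplicity of $A$ only guarantees that \emph{decomposable} $d$-forms do not vanish on $V$, which is a much weaker condition.
Indeed, a general subspace of $H^{d,0}(A)$ of codimension $d(g-d)+1$ contains no nonzero decomposable form.
Moreover, indecomposable forms do vanish on interesting subvarieties, such as the surfaces that Schoen \cite{schoen} found on abelian fourfolds of Weil type.
Thus (\ref{eq:ran}) leaves open whether there are simple abelian varieties on which subvarieties of large dimension and codimension meet in only polynomially many points.
Our main result shows that there are none.

To state it, recall that $\End(A)\otimes \Q$ is a division algebra if $A$ is simple.
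Its dimension over its center is a square $m^2$, and we call $m$ the \emph{index} of $A$.
We have $m=1$ if $\End(A)$ is commutative, and $m^2$ always divides $2g$.
All logarithms are to the base $2$.

\begin{theorem}\label{thm:main}
Let $A$ be a simple abelian variety of dimension $g$, and let $V,W\subset A$ be closed subvarieties of dimensions $d$ and $g-d$, where $1\leq d\leq g/2$.
Let $m$ be the index of $A$, let $r$ be the rank of its Hodge group, and put $k:=\lfloor d/m\rfloor$.
Then the following holds:
\begin{enumerate}
\item\label{item:uniform} if $d$ is larger than an absolute constant, then $V\cdot W\geq d^{(\log d)/13}$;
\item\label{item:index} if $k\geq 1$, then $V\cdot W\geq k^{(\log k-1)/2}$;
\item\label{item:rank} $V\cdot W\geq \binom{r}{\min\{k,\lfloor r/2\rfloor\}}$.
\end{enumerate}
\end{theorem}

Item (\ref{item:uniform}) does not depend on $A$ at all.
If $\End(A)$ is commutative, then item (\ref{item:index}) gives the explicit bound $V\cdot W\geq d^{(\log d-1)/2}$ for all $d$.
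Item (\ref{item:rank}) is exponential in $\min\{k,r\}$, and for $r=g$ it is the inequality (\ref{eq:ran}).
We do not obtain an exponential bound for all simple abelian varieties; Remark \ref{rem:limit} explains why our method cannot give one.

Theorem \ref{thm:main} is deduced from a result which holds on arbitrary abelian varieties.
A maximal torus $\T$ of the Hodge group of $A$ which preserves the Hodge decomposition acts on $H^{d,0}(A)$.
We denote the convex hull of the weights of this action by $\Delta_d(A)$.
We also recall that a $d$-dimensional subvariety is \emph{geometrically nondegenerate} if no nonzero decomposable holomorphic $d$-form on $A$ vanishes on its smooth locus.

\begin{theorem}\label{thm:vertices}
Let $A$ be an abelian variety of dimension $g$, and let $V,W\subset A$ be geometrically nondegenerate closed subvarieties of positive dimensions $d$ and $g-d$.
Then there is a sub-Hodge structure $M\subseteq H^d(A,\Q)$ such that
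\begin{enumerate}
\item $\dim M^{d,0}\leq V\cdot W$;
\item each vertex of $\Delta_d(A)$ is a weight of $M^{d,0}$.
\end{enumerate}
In particular, $V\cdot W$ is at least the number of vertices of $\Delta_d(A)$.
\end{theorem}

The Hodge structure $M$ is the image of an endomorphism whose $(d,0)$-part is a sum of $V\cdot W$ operators of rank one.
This endomorphism was introduced by Ran \cite[Section I.1]{ran}, and we use its description via traces of holomorphic forms as in Schreieder's paper \cite[Section 3]{schreieder}.
It is invertible in the situations studied in those papers.
Here it may have a kernel, and the point of Theorem \ref{thm:vertices} is that it cannot vanish on an extremal weight space.

To count vertices, we use that the weights of $H^1(A,\C)$ are vertices of a cube.
This observation underlies the lower bounds of Ribet \cite{ribet} and Orr \cite{orr} for the rank of Mumford--Tate groups.
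It reduces our problem to counting the subsets of a given size that halfspaces cut out of a subset of a cube.
For this we adapt the classical lower bound for the number of threshold functions \cite{yajima-ibaraki}.

\textbf{Notation and Conventions.}
The ground field is $\C$.
Varieties are reduced and irreducible, and they may be singular.
A form in $H^{d,0}(A)=\Lambda^dH^{1,0}(A)$ is decomposable if it is a product of $d$ holomorphic one-forms.

\section{Preliminaries}

\subsection{Traces of holomorphic forms}\label{subsec:trace}
Let $f:X\to Y$ be a surjective morphism of degree $s$ between smooth projective varieties of the same dimension.
The Gysin map $f_*:H^d(X,\Q)\to H^d(Y,\Q)$ is a morphism of Hodge structures which satisfies the projection formula, see \cite[Section 7.3.2]{voisin}.
On holomorphic forms it is the trace \cite{griffiths}.
That is, if $y\in Y$ is general with preimages $x_1,\dots,x_s$, then
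\begin{align}\label{eq:trace}
(f_*\alpha)_y=\sum_{i=1}^s\alpha_{x_i}\circ\Lambda^d(df_{x_i})^{-1}
\qquad\text{for all }\alpha\in H^{d,0}(X).
\end{align}

\subsection{Geometric nondegeneracy}\label{subsec:nondeg}
Ran \cite[Lemma II.12]{ran} proved that a subvariety $V\subset A$ is geometrically nondegenerate if and only if, for each abelian subvariety $B\subseteq A$, the image of $V$ in $A/B$ is either all of $A/B$ or has the same dimension as $V$.
In particular, every subvariety of a simple abelian variety is geometrically nondegenerate.

\subsection{The Hodge group}\label{subsec:hodge}
We refer to \cite[Chapter 17]{birkenhake-lange} for the following facts.
Let $A$ be an abelian variety and put $E:=H^{1,0}(A)$.
Let $h:U(1)\to\GL(H^1(A,\R))$ be the homomorphism for which $h(z)$ acts by $z$ on $E$ and by $z^{-1}$ on $\overline E$.
The Hodge group $\Hg(A)$ is the smallest algebraic subgroup of $\GL(H^1(A,\Q))$, defined over $\Q$, whose real points contain the image of $h$.
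It is connected and reductive.
It fixes all Hodge classes in $H^*(A,\Q)$ and commutes with all endomorphisms of the Hodge structures $H^d(A,\Q)$.
Its invariant subspaces in $H^d(A,\Q)$ are the sub-Hodge structures, and its commutant in $\End(H^1(A,\Q))$ is the opposite algebra of $\End(A)\otimes\Q$.

We put $G:=\Hg(A)_\C$ and regard $h$ also as a cocharacter of $G$.
The subgroup generated by the conjugates of $h$ under $\operatorname{Aut}(\C)$ is defined over $\Q$, and so it is equal to $G$.
Let $K\subseteq G$ be the centralizer of $h$.
This is a connected reductive group, which acts on $M^{d,0}$ for each sub-Hodge structure $M\subseteq H^d(A,\Q)$.

Fix a maximal torus $\T\subseteq\Hg(A)_\R$ containing the image of $h$, and let $r$ be its dimension.
Then $\T_\C$ is a maximal torus of $G$ and of $K$.
The group $\T(\R)$ is compact, because it preserves the Hodge metric of a polarization.
Complex conjugation therefore changes the sign of weights.
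We denote by
$$
S\subset X^*(\T_\C)\otimes\R\cong\R^r
$$
the set of weights of $E$.
The set of weights of $H^1(A,\C)$ is then the disjoint union $S\cup(-S)$.
Since $\T$ acts faithfully, $S$ spans $\R^r$.
It lies in the hyperplane $h=1$, and so its convex hull has dimension $r-1$.

The next two lemmas are essentially known, cf.\ \cite{orr,ribet}; we include their proofs.

\begin{lemma}\label{lem:cube}
Let $\Sigma$ be the set of cocharacters of $\T_\C$ which take only the values $\pm1$ on $S$.
Then $\Sigma$ spans $X_*(\T_\C)\otimes\Q$.
In particular, any two points of $S$ are separated by an element of $\Sigma$, and each point of $S\cup(-S)$ is a vertex of the convex hull of $S\cup(-S)$.
\end{lemma}

\begin{proof}
The span of $\Sigma$ is stable under the Weyl group of $G$.
As a representation of that group, $X_*(\T_\C)\otimes\Q$ is the sum of a trivial part, which comes from the center, and of pairwise non-isomorphic nontrivial irreducible parts, one for each simple factor of $G$.
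Hence the span of $\Sigma$ is the rational cocharacter space of a maximal torus of a connected normal subgroup $N\subseteq G$.

Each $\operatorname{Aut}(\C)$-conjugate of $h$ has weights $\pm1$ on $H^1(A,\C)$.
It is therefore $G$-conjugate to an element of $\Sigma$, and so it has image in $N$.
These conjugates generate $G$, hence $N=G$ and $\Sigma$ spans.
The remaining assertions follow, because evaluation on $\Sigma$ is an injective linear map which sends $S\cup(-S)$ to vertices of the cube $[-1,1]^\Sigma$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $A$ be simple of dimension $g$ and index $m$. Then,
\begin{enumerate}
\item\label{item:mult} the weights of each irreducible $G$-submodule of $H^1(A,\C)$ form one orbit under the Weyl group, and each weight space of $E$ has dimension $m$;
\item\label{item:orbit} some orbit $S'\subseteq S$ of the Weyl group of $K$ has at least $m/2$ elements.
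\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be the degree over $\Q$ of the center of $\End(A)\otimes\Q$.
The commutant of $G$ is a product of $e$ copies of the matrix algebra $M_m(\C)$.
Hence
$$
H^1(A,\C)\cong U_1^{\oplus m}\oplus\dots\oplus U_e^{\oplus m}
$$
for pairwise non-isomorphic irreducible $G$-modules $U_i$.
The weights of $U_i$ lie in the convex hull of the Weyl orbit of its highest weight.
By Lemma \ref{lem:cube}, they all belong to that orbit.
They therefore have multiplicity one in $U_i$, and distinct $U_i$ have no weight in common.
This proves (\ref{item:mult}).

Since $H^1(A,\Q)$ is a vector space over a division algebra of dimension $em^2$, we have $2g\geq em^2$.
Thus $\dim U_i\geq m$ for some $i$.
The module $H^1(A,\C)$ is self-dual, so after possibly replacing $U_i$ by its dual we may assume that the weight one eigenspace $U'$ of $h$ on $U_i$ has dimension at least $m/2$.
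As $U'$ is the top eigenspace of a cocharacter in an irreducible representation, it is irreducible under the centralizer $K$ of that cocharacter.
By the argument above, its weights have multiplicity one and form a single orbit under the Weyl group of $K$.
\end{proof}

\section{Extremal weights and the addition map}\label{sec:vertices}

In this section we prove Theorem \ref{thm:vertices}, and we use its notation throughout.

\subsection{An endomorphism of small rank}
Choose resolutions $\widetilde V\to V$ and $\widetilde W\to W$, and put $X:=\widetilde V\times\widetilde W$.
Let $p,q:X\to A$ be the maps induced by the two projections, with images $V$ and $W$, and let
$$
f:=p+q:X\longrightarrow A.
$$
For a smooth point $w\in W$, the top exterior power of the annihilator of $T_{W,w}$ is spanned by a decomposable $d$-form.
This form does not vanish on $V$, and so $T_{V,v}\cap T_{W,w}=0$ for general $v\in V$.
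Hence $f$ is surjective.
Its fiber over a general point $x$ is identified with the transverse intersection $V\cap(x-W)$.
Since $-1$ acts trivially on the even cohomology of $A$, we get $\deg(f)=V\cdot W$.

Consider the endomorphism of Hodge structures
$$
\psi:=f_*\circ p^*:H^d(A,\Q)\longrightarrow H^d(A,\Q).
$$
The following lemma is the part of \cite[Section I.1]{ran} and \cite[Section 3]{schreieder} that we need.

\begin{lemma}\label{lem:rank}
The restriction of $\psi$ to $H^{d,0}(A)$ has rank at most $V\cdot W$.
\end{lemma}

\begin{proof}
Put $s:=V\cdot W$, and let $(v_1,w_1),\dots,(v_s,w_s)$ be the preimages of a general point $x\in A$.
Then $T_{A,x}=T_{V,v_i}\oplus T_{W,w_i}$, and at the $i$-th preimage the map $dp\circ(df)^{-1}$ is the projection $P_i$ onto the first summand.
Holomorphic forms on $A$ are translation invariant, and so (\ref{eq:trace}) gives
$$
\psi(\alpha)=\sum_{i=1}^s\alpha\circ\Lambda^dP_i\qquad\text{for all }\alpha\in H^{d,0}(A).
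$$
Each $P_i$ has rank $d$, hence each $\Lambda^dP_i$ has rank one.
\end{proof}

\subsection{The trace on a weight space}
Let $e_1,\dots,e_g$ be a basis of $E$ which consists of weight vectors for $\T$, and put $\Omega:=e_1\wedge\dots\wedge e_g$.
For a subset $I\subset\{1,\dots,g\}$ with $d$ elements, let $e_I\in\Lambda^dE$ be the corresponding basis vector and let $\wt(I)$ be its weight.
Define $e_I':=\pm e_{I^c}$ by the condition $e_I\wedge e_I'=\Omega$.
For each weight $\mu$ of $\Lambda^dE$, we consider the canonical form
$$
J_\mu:=\sum_{\wt(I)=\mu}p^*e_I\wedge q^*e_I'\in H^{g,0}(X).
$$
We have $f^*e_i=p^*e_i+q^*e_i$.
Moreover, $p^*$ kills holomorphic forms of degree $>d$, and $q^*$ kills those of degree $>g-d$.
Therefore,
\begin{align}\label{eq:jacobian}
f^*\Omega=\sum_\mu J_\mu .
\end{align}

Since $\psi$ commutes with $\T$, it preserves the weight spaces of $\Lambda^dE$.
We write $\psi_\mu$ for its restriction to the space of weight $\mu$.

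\begin{lemma}\label{lem:trace}
For each weight $\mu$ of $\Lambda^dE$,
$$
\tr(\psi_\mu)\cdot\int_A\Omega\wedge\overline\Omega=\int_XJ_\mu\wedge\overline{J_\mu}.
$$
In particular, $\psi_\mu\neq0$ if $J_\mu\neq0$.
\end{lemma}

\begin{proof}
Since $e_I$ has top degree on $\widetilde V$, we have $p^*e_I\wedge q^*e_I'=p^*e_I\wedge f^*e_I'$.
The projection formula then gives
$$
f_*J_\mu=\sum_{\wt(I)=\mu}\psi(e_I)\wedge e_I'=\tr(\psi_\mu)\cdot\Omega .
$$
Pairing with $\overline\Omega$ and using (\ref{eq:jacobian}), we obtain
$$
\tr(\psi_\mu)\cdot\int_A\Omega\wedge\overline\Omega=\sum_{\mu'}\int_XJ_\mu\wedge\overline{J_{\mu'}}.
$$
By Fubini's theorem, the term indexed by $\mu'$ is a linear combination of the numbers
$$
\int_A[V]\cup e_I\cup\overline{e_{L}},\qquad \wt(I)=\mu,\quad \wt(L)=\mu'.
$$
As $[V]$ is a Hodge class, the linear form $\int_A[V]\cup-$ is $\T$-invariant.
The class $e_I\cup\overline{e_L}$ has weight $\mu-\mu'$, and so the above numbers vanish unless $\mu'=\mu$.
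This proves the formula.
Its right hand side is nonzero if $J_\mu\neq0$, because $J_\mu$ is a holomorphic form of top degree.
\end{proof}

\subsection{Nonvanishing at vertices}
The form $J_\mu$ is in general a sum of many terms, which may cancel.
The key observation is that they cannot cancel if $\mu$ is extremal.

\begin{lemma}\label{lem:nonzero}
If $\mu$ is a vertex of $\Delta_d(A)$, then $J_\mu\neq0$.
\end{lemma}

\begin{proof}
Let $w\in W$ be a general point, and let $\tau_w$ be a generator of $\Lambda^{g-d}T_{W,w}$.
Consider
$$
\eta:=\sum_Ie_I'(\tau_w)\cdot e_I
\qquad\text{and}\qquad
\eta_\mu:=\sum_{\wt(I)=\mu}e_I'(\tau_w)\cdot e_I .
$$
Up to sign, $\eta$ is the contraction of $\Omega$ with the decomposable multivector $\tau_w$, and so it is decomposable.
Since $W$ is geometrically nondegenerate and $w$ is general, $e_I'(\tau_w)\neq0$ for all $I$.
Hence $\eta_\mu\neq0$.

As $\mu$ is a vertex, there is a cocharacter $\nu$ of $\T_\C$ such that $\langle\nu,\mu\rangle>\langle\nu,\mu'\rangle$ for all other weights $\mu'$ of $\Lambda^dE$.
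Then
$$
\eta_\mu=\lim_{t\to\infty}t^{-\langle\nu,\mu\rangle}\cdot\nu(t)(\eta).
$$
The cone of decomposable forms is closed and stable under $\GL(E)$, and so $\eta_\mu$ is decomposable as well.

Since $V$ is geometrically nondegenerate, $\eta_\mu(\tau_v)\neq0$ for a generator $\tau_v$ of $\Lambda^dT_{V,v}$ at a general point $v\in V$.
This number is the value of $J_\mu$ on $\tau_v\wedge\tau_w$ at the point $(v,w)\in X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vertices}}
Let $M$ be the image of $\psi$.
Then $M^{d,0}=\psi(H^{d,0}(A))$ has dimension at most $V\cdot W$ by Lemma \ref{lem:rank}.
By Lemmas \ref{lem:trace} and \ref{lem:nonzero}, it contains a nonzero vector of weight $\mu$ for each vertex $\mu$ of $\Delta_d(A)$. \qed

\section{Proof of Theorem \ref{thm:main}}

We now use the notation of Theorem \ref{thm:main} and of Section \ref{subsec:hodge}.
By Section \ref{subsec:nondeg}, Theorem \ref{thm:vertices} applies to $V$ and $W$.
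By Lemma \ref{lem:weights}, the set $S$ has $n:=g/m$ elements.
We write
$$
d=km+j\qquad\text{with }0\leq j<m,
$$
and note that $2k\leq n$.
We prove the three items in reverse order, after a common preparation.

\subsection{Counting vertices}\label{subsec:count}
The weights of $\Lambda^dE$ are the sums $\sum_{\chi\in S}a_\chi\chi$ with integers $0\leq a_\chi\leq m$ such that $\sum a_\chi=d$.
Let $\ell$ be a linear function on $\R^r$ which is injective on $S$.
Number the points of $S$ so that $\ell(\chi_1)>\dots>\ell(\chi_n)$.
There is exactly one tuple $(a_\chi)$ which maximizes $\ell$, and it yields the vertex
\begin{align}\label{eq:vertex}
\mu(\ell):=m(\chi_1+\dots+\chi_k)+j\chi_{k+1}
\end{align}
of $\Delta_d(A)$.
In particular, no other tuple has sum $\mu(\ell)$.
Hence the vertex determines the set $\{\chi_1,\dots,\chi_k\}=\{\chi\mid a_\chi=m\}$.

Call a subset of $S$ a \emph{$k$-set} if it has $k$ elements and is the set of points where some affine function without zeros on $S$ is positive.
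After a small perturbation, such a function is injective on $S$.
Each $k$-set thus arises from some $\ell$ as above, and Theorem \ref{thm:vertices} gives
\begin{align}\label{eq:ksets}
V\cdot W\geq\#\{\text{$k$-sets of }S\}.
\end{align}

A \emph{flag} in $S$ is a chain $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_t=S$ such that, for each $i\geq1$, some affine function $\nu_i$ vanishes on $S_{i-1}$ and is positive on $S_i\setminus S_{i-1}$.
We put $c_i:=|S_i\setminus S_{i-1}|$.

\begin{lemma}\label{lem:flag}
For any flag in $S$, the number $V\cdot W$ is at least the coefficient of $x^k$ in
\begin{align}\label{eq:poly}
\prod_{i=1}^t(1+x+\dots+x^{c_i}).
\end{align}
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_t$ be integers with $0\leq b_i\leq c_i$.
By (\ref{eq:ksets}), it suffices to find an affine function without zeros on $S$ which is positive at exactly $b_i$ points of $S_i\setminus S_{i-1}$ for each $i$.

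Suppose by induction that $\phi$ has the required signs on $S_{i-1}$.
This is an open condition.
For distinct points $\chi,\chi'\in S_i\setminus S_{i-1}$, the equation
$$
\phi(\chi)/\nu_i(\chi)=\phi(\chi')/\nu_i(\chi')
$$
is a nontrivial linear condition on the affine function $\phi$.
We may thus assume that these ratios are pairwise distinct.
As $z$ runs through $\R$, the function $\phi+z\nu_i$ does not change on $S_{i-1}$, while it becomes positive at the points of $S_i\setminus S_{i-1}$ one after the other.
For suitable $z$ it therefore has the required signs on $S_i$.
\end{proof}

We will use that a polynomial of the form (\ref{eq:poly}) has symmetric and unimodal coefficients, as it is a product of polynomials with nonnegative coefficients which have this property, see \cite{stanley}.

\subsection{Proof of item (\ref{item:rank})}
The convex hull of $S$ has dimension $r-1$.
Intersecting $S$ with a maximal chain of its faces gives a flag with $t=r$.
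Put $k':=\min\{k,\lfloor r/2\rfloor\}$.
The polynomial (\ref{eq:poly}) has degree $n\geq2k$, and so its coefficient at $x^k$ is at least the one at $x^{k'}$.
Since $c_i\geq1$ for all $i$, the latter is at least $\binom{r}{k'}$.
We conclude by Lemma \ref{lem:flag}.

\subsection{Proof of item (\ref{item:index})}
We construct a flag from the top.
If a member of it has at least two points, then Lemma \ref{lem:cube} provides an element $\nu\in\Sigma$ which takes both values $\pm1$ on it.
We let the next member be the larger of the two level sets; one of the functions $1\pm\nu$ shows that this is admissible.
Once a single point is left, we pass to the empty set.
The resulting flag satisfies
\begin{align}\label{eq:doubling}
c_1=1\qquad\text{and}\qquad 1\leq c_i\leq c_1+\dots+c_{i-1}\quad\text{for }i\geq2 .
\end{align}

Let $u$ be minimal with $c_1+\dots+c_u\geq2k$.
We discard the $c_i$ with $i>u$ and decrease $c_u$ so that $c_1+\dots+c_u=2k$.
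This preserves (\ref{eq:doubling}) and does not increase any coefficient of (\ref{eq:poly}).
The coefficient of $x^k$ is now the central one, hence the largest, and so Lemma \ref{lem:flag} gives
\begin{align}\label{eq:central}
V\cdot W\geq\frac{1}{2k+1}\prod_{i=1}^u(1+c_i).
\end{align}

Put $F(s):=\frac12\log s\,(\log s-1)$.
We claim that
\begin{align}\label{eq:step}
F(s+c)-F(s)\leq\log(1+c)\qquad\text{for } s\geq2\text{ and }0\leq c\leq s.
\end{align}
To see this, put $y:=\log(1+c/s)\in[0,1]$.
The left hand side is equal to $y\log s+y(y-1)/2$, which is at most $y\log s$.
The function $z\mapsto(1+z)^{\log s}$ is convex on $[0,1]$ and takes the values $1$ and $s$ at the endpoints.
Hence
$$
2^{y\log s}=(1+c/s)^{\log s}\leq1+(s-1)\frac cs\leq1+c,
$$
which proves (\ref{eq:step}).

We have $c_1=c_2=1$ and $F(2)=0$.
Applying (\ref{eq:step}) with $s=c_1+\dots+c_{i-1}$ and $c=c_i$ for $i=3,\dots,u$, we find
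$$
\prod_{i=1}^u(1+c_i)\geq4\cdot2^{F(2k)}=4k^{(\log k+1)/2}.
$$
Since $2k+1\leq4k$, item (\ref{item:index}) follows from (\ref{eq:central}).

\subsection{Proof of item (\ref{item:uniform})}
If the index $m$ is large compared with $d$, then item (\ref{item:index}) says little.
In that case a single vertex already forces $M^{d,0}$ to contain a large representation of $K$.

\begin{proposition}\label{prop:large}
There are nonnegative integers $a$ and $D$ such that
$$
a\geq\frac{\min\{d,m\}}{2},\qquad 2^D\geq\frac{m}{2k+2}\qquad\text{and}\qquad V\cdot W\geq\binom{a+D}{D}.
$$
\end{proposition}

\begin{proof}
Let $\mathcal W$ be the Weyl group of $K$, and let $S'\subseteq S$ be the orbit from Lemma \ref{lem:weights}.
By Lemma \ref{lem:cube}, we can choose the function $\ell$ in Section \ref{subsec:count} so that $\chi_1\in S'$.
We may also assume that $\ell$ vanishes on no root of $K$, and we use it to define the positive roots.

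Put $\lambda_i:=\chi_1+\dots+\chi_i$.
The group $\mathcal W$ permutes $S$, and $\{\chi_1,\dots,\chi_i\}$ is the unique subset with $i$ elements whose sum maximizes $\ell$.
It follows that $\lambda_i$ is dominant and that it has the same stabilizer in $\mathcal W$ as that subset.
For $i\geq1$, the translates of the subset cover $S'$, and so
\begin{align}\label{eq:orbit}
|\mathcal W\lambda_i|\geq\frac{|S'|}{i}\geq\frac{m}{2i}.
\end{align}

By (\ref{eq:vertex}), we have $\mu(\ell)=(m-j)\lambda_k+j\lambda_{k+1}$.
If $k=0$, this is $d\lambda_1$; otherwise, one of the two coefficients is at least $m/2$.
In both cases,
$$
\mu(\ell)=a\lambda+\lambda',
$$
where $a\geq\min\{d,m\}/2$, where $\lambda=\lambda_i$ for some $1\leq i\leq k+1$, and where $\lambda'$ is dominant.

Let $M$ be as in Theorem \ref{thm:vertices}.
Then $\mu(\ell)$ is the weight of $M^{d,0}$ on which $\ell$ is largest.
Hence $M^{d,0}$ contains the irreducible $K$-module of highest weight $\mu(\ell)$.
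By Weyl's dimension formula, its dimension is at least that of the irreducible module of highest weight $a\lambda$.
By the Borel--Weil theorem, the latter dimension is $h^0(K/P,\mathcal L^{\otimes a})$, where $P$ is the parabolic subgroup attached to $\lambda$ and $\mathcal L$ is a very ample line bundle.
Put $D:=\dim(K/P)$.
The section ring of $\mathcal L$ contains $D+1$ algebraically independent elements of degree one, and so
$$
V\cdot W\geq h^0(K/P,\mathcal L^{\otimes a})\geq\binom{a+D}{D}.
$$

Finally, the points of $\mathcal W\lambda$ correspond to the minimal length representatives of the cosets of the stabilizer of $\lambda$.
The longest of these has length $D$ and is above all others in the Bruhat order.
Each of them is therefore given by a subword of a fixed word of length $D$.
Thus $|\mathcal W\lambda|\leq2^D$, and the proposition follows from (\ref{eq:orbit}).
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}.
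Put $L:=\log d$, which we assume to be large.

If $m\leq d^{3/5}$, then $k\geq d^{2/5}/2$, and item (\ref{item:index}) gives
$$
\log(V\cdot W)\geq\frac12\Big(\frac{2L}{5}-1\Big)\Big(\frac{2L}{5}-2\Big)=\frac{2}{25}L^2-O(L).
$$

If $m>d^{3/5}$, then $2k+2\leq4d^{2/5}$.
The integers in Proposition \ref{prop:large} thus satisfy $a\geq d^{3/5}/2$ and $D\geq D_0:=\lceil L/5-2\rceil$.
Since $\binom{a+D}{D}\geq\binom{a+D_0}{D_0}\geq(a/D_0)^{D_0}$, we get
$$
\log(V\cdot W)\geq\Big(\frac L5-2\Big)\Big(\frac{3L}{5}-1-\log L\Big)=\frac{3}{25}L^2-O(L\log L).
$$

The implied constants are absolute and $2/25>1/13$, so item (\ref{item:uniform}) follows. \qed

\section{Applications}

Every abelian variety of dimension at least two is dominated by a product of lower dimensional varieties.
In the simple case, Theorem \ref{thm:main} bounds the degree of any such parametrization.

\begin{corollary}\label{cor:product}
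Let $A$ be a simple abelian variety of dimension $g$, and let $Y$ and $Z$ be varieties of dimensions $d$ and $g-d$, where $1\leq d\leq g/2$.
Then the degree of any dominant rational map $Y\times Z\dashrightarrow A$ satisfies the three lower bounds of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
We may assume that $Y$ and $Z$ are smooth and projective.
The map is then a morphism, and by the rigidity lemma it is the sum of morphisms $f_1:Y\to A$ and $f_2:Z\to A$.
Since the sum is dominant, the images $V$ and $W$ of $f_1$ and $f_2$ have dimensions $d$ and $g-d$.
The given map factors through the addition map $V\times W\to A$, and so its degree is a positive multiple of $V\cdot W$.
\end{proof}

The rank of the Hodge group is large as soon as $g$ has a large prime factor.
This gives binomial bounds in which the Hodge group does not appear.

\begin{corollary}\label{cor:prime}
In the situation of Theorem \ref{thm:main}, let $p$ be an odd prime divisor of $g$.
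Then
$$
V\cdot W\geq\binom{p}{\min\{k,(p-1)/2\}}.
$$
In particular, if $g$ is an odd prime, then $V\cdot W\geq\binom gd$ for all subvarieties $V,W\subset A$ of dimensions $d$ and $g-d$.
\end{corollary}

\begin{proof}
By item (\ref{item:rank}) of Theorem \ref{thm:main}, the first assertion follows if $r\geq p$.
We prove this by the argument that Ribet and Dodson used for abelian varieties with complex multiplication, see \cite{dodson,ribet2}.

Let $\T'$ be a maximal torus of $\Hg(A)$ which is defined over $\Q$; over $\C$ it is conjugate to $\T$.
Let $\Gamma\subset\GL_r(\Z)$ be the group generated by the actions of the Weyl group and of the absolute Galois group of $\Q$ on the characters of $\T'$.
It permutes the $2n$ weights of $H^1(A,\C)$ faithfully.
The sum of the weight spaces in a $\Gamma$-orbit is defined over $\Q$, and it is $G$-stable by Lemma \ref{lem:weights}.
Since $A$ is simple, $\Gamma$ is therefore transitive on the weights.

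As $m^2$ divides $2g$, the odd prime $p$ divides $n=g/m$.
Hence $\Gamma$ contains an element $\sigma$ of order $p$, and all primitive $p$-th roots of unity are eigenvalues of $\sigma$.
Moreover, $\sigma$ has an orbit which consists of $p$ weights.
Their sum is fixed by $\sigma$.
It is nonzero, because a conjugate of $h$ takes the values $\pm1$ on all weights and $p$ is odd.
Thus $\sigma$ has at least $p$ distinct eigenvalues, and so $r\geq p$.

If $g=p$, then $m=1$ and $k=d\leq(p-1)/2$, which gives the second assertion.
\end{proof}

\begin{remark}
If $r=g$, as in the second part of Corollary \ref{cor:prime}, then each weight space of $H^{d,0}(A)$ is spanned by a decomposable form.
All subvarieties are then nondegenerate, and so the bound $\binom gd$ can also be deduced from Ran's theorem.
The results of this paper go beyond that theorem when $r<g$.
\end{remark}

\begin{remark}\label{rem:limit}
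There are simple abelian varieties of arbitrarily large dimension with complex multiplication and $r=1+\log g$, cf.\ \cite{orr,ribet}.
For these we have $K=\T_\C$, and Lemma \ref{lem:cube} shows that $H^{d,0}(A)$ has at most $(d+1)^{1+\log g}$ weights.
For $d=g/2$, Theorem \ref{thm:main} is thus, up to the constant in the exponent, the best uniform bound that can be extracted from Theorem \ref{thm:vertices}.
We do not know whether intersection numbers on these abelian varieties grow exponentially in $d$.
\end{remark}

\end{document}
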